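\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Hyperellipticity and gonality of isospectral Riemann surfaces}
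\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Laplace spectrum of a closed hyperbolic surface does not
determine whether the surface is hyperelliptic. The examples are explicit and
have genus five and seven. We also show that the spectrum does not determine the
gonality up to any bounded factor, even if the isogeny class of the Jacobian is
known as well.
\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface of genus at least two is both a hyperbolic manifold
and an algebraic curve. Each structure determines the other, but it is rarely
possible to read an algebraic property from a metric invariant. One of the few
known links joins the spectrum of the Laplacian to the \emph{gonality}
$\gon(X)$, the least degree of a non-constant meromorphic function on $X$.

Yang--Yau~\cite{YY} proved that a hyperbolic surface of genus $g$ with first
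positive eigenvalue $\lambda_1$ satisfies
\begin{equation}\label{eqn:YY}
	\gon(X) \geq \tfrac12 \lambda_1 (g-1).
\end{equation}
Inequalities of this type underlie the gonality bounds of Abramovich~\cite{Abr}
and Ellenberg--Hall--Kowalski~\cite{EHK}. Hwang--To~\cite{HT} later bounded the
gonality from below in terms of the injectivity radius. This too is a spectral
invariant, because by Huber's theorem the Laplace spectrum and the length
spectrum determine each other~\cite{Buser_book}.

The spectrum determines a generic surface up to isometry~\cite{Wolpert}, but not
every surface. Vign\'eras~\cite{Vigneras} found the first isospectral
non-isometric pairs, and Sunada's method~\cite{Sunada} led to examples in every
genus $g \geq 4$ \cite{Buser, BT, Buser_book}. See~\cite{LV} for small
arithmetic examples. Less is known about the algebraic geometry of such pairs.
Abikoff asked how their Jacobians are related (see~\cite[Section~1.1]{GMMW}),
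and Prasad--Rajan~\cite{PR} proved that they are isogenous when the pair comes
from Sunada's construction with a group of holomorphic automorphisms.

Here we treat the corresponding problem for the gonality. Throughout, a
\emph{surface} is a compact connected Riemann surface of genus at least two with
its metric of curvature $-1$. Two surfaces are \emph{isospectral} if their
Laplacians have the same eigenvalues with the same multiplicities.

\begin{question}\label{question}
	\leavevmode
	\begin{enumerate}
		\item Does the spectrum of a surface determine whether it is
		hyperelliptic?
		\item Does it determine the gonality, at least up to a bounded factor?
	\end{enumerate}
\end{question}

These are instances of the general problem of deciding which properties of a
surface are audible. We do not know a printed source for them in this form, and
we know of no earlier isospectral pair of closed hyperbolic surfaces whose
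gonalities were shown to differ. We answer both parts in the negative.

\medskip
{\bf Hyperelliptic surfaces.} The counterexamples to part (1) have small genus.

\begin{theorem}[Corollary~\ref{cor:family}, Example~\ref{ex:Bolza},
Proposition~\ref{prop:seven}]\label{thmA}
	For $g = 5$ and $g = 7$, there are isospectral surfaces $X_1$, $X_2$ of
	genus $g$ such that $X_1$ is hyperelliptic and $\gon(X_2) = 4$. In each of
	these genera, there is such a pair with isogenous Jacobians. In genus five,
	there is a family of such pairs depending on two real parameters.
\end{theorem}

For instance, the hyperelliptic curve
\begin{equation}\label{eqn:X1}
	y^2 = (u^4 - 2u^2 - 1)(u^8 - 8u^6 + 18u^4 + 8u^2 + 1)
\end{equation}
is isospectral to the non-hyperelliptic curve with function field
\begin{equation}\label{eqn:X2}
	\C\left(x, \sqrt{x^2+2x+2},\ \sqrt{x(x-1-i)},\ \sqrt{x-1+i}\right).
\end{equation}
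Both are unramified covers of degree four of the Bolza surface.

\medskip
{\bf Higher gonality.} Branched covers of the genus five pairs realize every
even gonality.

\begin{theorem}[Proposition~\ref{prop:cyclic}]\label{thmB}
	For all $k \geq 2$ and $n \geq 1$, there are isospectral surfaces of genus
	$1 + 4k + 8k(k-1)n$ whose gonalities are $2k$ and $4k$.
\end{theorem}

In all of these examples the ratio of the gonalities is two. A different
construction makes it arbitrarily large.

\begin{theorem}[Theorem~\ref{thm:ratio}]\label{thmC}
	For every $n \geq 2$ and $\varepsilon > 0$, there are mutually isospectral
	surfaces $X_1, \ldots, X_n$ with isogenous Jacobians such that
	$$\left| \frac{\gon(X_d)}{\gon(X_1)} - d \right| < \varepsilon
	\qquad \text{for } d = 1, \ldots, n.$$
\end{theorem}

In particular, no refinement of~\eqref{eqn:YY} can be sharp up to a constant
factor for all surfaces, even if it uses every eigenvalue and the length of
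every closed geodesic.

The genus five examples and Theorem~\ref{thmC} rest on one observation. The
spectrum of an abelian cover is a union of pieces indexed by characters, and
each piece may be moved by its own symmetry without changing the union. In the
genus five family, we apply complex conjugation to some pieces and not to the
others. The gonality is sensitive to relations between the characters, and these
need not survive such a move. In both constructions the relevant relation is
measured by an alternating pairing.

Two refinements of Question~\ref{question}~(1) remain open. We do not know
whether there are counterexamples in infinitely many genera, or in genus three
or four.

The contents of the sections are:
\begin{itemize}
	\item Section~\ref{sec:prelim} recalls Sunada's theorem and the
	Castelnuovo--Severi inequality.
	\item Section~\ref{sec:hyp} constructs the hyperelliptic examples and their
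	covers, proving Theorems~\ref{thmA} and~\ref{thmB}.
	\item Section~\ref{sec:ext} extends rational functions of small degree from
	a divisor to the ambient variety.
	\item Section~\ref{sec:ratio} applies this to curves with an action of a
	Heisenberg group, proving Theorem~\ref{thmC}.
\end{itemize}
Sections~\ref{sec:ext} and~\ref{sec:ratio} do not use Section~\ref{sec:hyp}.

\section{Almost conjugate subgroups and gonality}\label{sec:prelim}

We collect the standard tools for proving that two surfaces are isospectral and
for computing their gonalities.

\subsection{Sunada's theorem}

\begin{definition}
	Subgroups $H_1$, $H_2$ of a finite group $G$ are \emph{almost conjugate} if
	there is a bijection $H_1 \to H_2$ which sends each element to one of its
	$G$-conjugates. Equivalently, $\Ind_{H_1}^G 1 \cong \Ind_{H_2}^G 1$.
\end{definition}

\begin{theorem}[Sunada~\cite{Sunada}, Prasad--Rajan~\cite{PR}]\label{thm:Sunada}
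	Let a finite group $G$ act on a surface $Z$ by conformal or anticonformal
	maps. Let $H_1$, $H_2$ be almost conjugate subgroups which act freely and
	conformally.
	\begin{enumerate}
		\item The surfaces $Z/H_1$ and $Z/H_2$ are isospectral.
		\item If all of $G$ acts conformally, their Jacobians are isogenous.
	\end{enumerate}
\end{theorem}
\begin{proof}
	The group $G$ preserves the hyperbolic metric, so it acts on every eigenspace
	$E$ of the Laplacian of $Z$. The map $Z \to Z/H_j$ is a local isometry, so the
	corresponding eigenspace of $Z/H_j$ is $E^{H_j}$. By Frobenius reciprocity,
	its dimension depends only on $\Ind_{H_j}^G 1$. This proves (1). For (2),
	see~\cite{PR} or~\cite[Main Theorem~1.1]{GMMW}.
\end{proof}

Orientation-reversing isometries have long been used in this setting; see, for
example,~\cite{GWW}. For subgroups of an abelian normal subgroup, the hypothesis
can be checked on characters.

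\begin{lemma}\label{lemma:characters}
	Let $A$ be an abelian normal subgroup of $G$ and let $H_1, H_2 \subseteq A$
	be subgroups. Write $H_j^\perp$ for the group of characters of $A$ trivial on
	$H_j$. If a bijection $H_1^\perp \to H_2^\perp$ sends each character to one of
	its $G$-conjugates, then $H_1$ and $H_2$ are almost conjugate.
\end{lemma}
\begin{proof}
	We have $\Ind_{H_j}^G 1 = \bigoplus_{\chi \in H_j^\perp} \Ind_A^G \chi$, and
	conjugate characters induce isomorphic representations.
\end{proof}

\subsection{The Castelnuovo--Severi inequality}

\begin{theorem}[{\cite[Theorem 3.11.3]{Stichtenoth}}]\label{thm:CS}
	Suppose that a function field of one variable over $\C$, of genus $g$, is the
	compositum of subfields of indices $n_1$, $n_2$ and genera $g_1$, $g_2$. Then
	$$g \leq n_1 g_1 + n_2 g_2 + (n_1 - 1)(n_2 - 1).$$
\end{theorem}

\begin{corollary}\label{cor:gon4}
	Let $X$ be a surface of genus $g$ which is a double cover of a curve $E$ of
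	genus $q \in \{1,2\}$. If $g \geq 2q + 3$, then $\gon(X) = 4$.
\end{corollary}
\begin{proof}
	Since $\gon(E) = 2$, the least degree on $X$ of a non-constant function in
	$\C(E)$ is four. A function of degree two or three would therefore generate
	$\C(X)$ over $\C(E)$. Theorem~\ref{thm:CS} would then give $g \leq 2q + 2$.
\end{proof}

\section{Hyperelliptic examples}\label{sec:hyp}

This section proves Theorems~\ref{thmA} and~\ref{thmB}. We begin with covers of
the sphere branched at six points, which give the examples of genus five.

\subsection{Covers branched at six points}\label{subsec:six}

Let $B \subseteq \PP^1$ be a set of six points. The subsets of $B$ of even size
form a group $\mathcal E$ of order $32$ under symmetric difference. For
$I \in \mathcal E$, put
$$f_I = \prod_{\beta \in I,\ \beta \neq \infty} (x - \beta).$$
This function has odd order exactly at the points of $I$. Let $Z$ be the curve
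with function field $\C(x, \sqrt{f_I} : I \in \mathcal E)$.

By Kummer theory, $Z \to \PP^1$ is Galois, and its group $A$ is abelian with
character group $\mathcal E$. The character $\chi_I$ gives the action of $A$ on
$\sqrt{f_I}$. The cover is unramified outside $B$. The stabilizer of a point
above $\beta \in B$ is generated by the involution $\tau_\beta$ defined by
\begin{equation}\label{eqn:inertia}
	\chi_I(\tau_\beta) = -1 \iff \beta \in I.
\end{equation}
The Riemann--Hurwitz formula shows that $Z$ has genus $17$.

Let $\mathcal C \subseteq \mathcal E$ be a subgroup of order $8$ with
$B \in \mathcal C$, and let $H \subseteq A$ be its annihilator, a group of order
four. Since $\chi_B(\tau_\beta) = -1$, no $\tau_\beta$ lies in $H$. Hence $H$
acts freely, and
$$X_{\mathcal C} = Z/H$$
has genus five. Its function field is $\C(x, \sqrt{f_I} : I \in \mathcal C)$.

We use two kinds of subgroups. Both have the shape
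\begin{equation}\label{eqn:shape}
	\mathcal C(I_1, I_2, I_3) = \{\emptyset,\ I_1,\ I_2,\ I_3,\
	B \setminus I_1,\ B \setminus I_2,\ B \setminus I_3,\ B\},
\end{equation}
where each $I_j$ has two elements. We call $(I_1, I_2, I_3)$ a \emph{triangle}
if the $I_j$ are the three pairs in a three-element subset of $B$, and a
\emph{matching} if they partition $B$. In either case, \eqref{eqn:shape} is a
subgroup of $\mathcal E$.

\begin{lemma}\label{lemma:gon5}
	Let $\mathcal C = \mathcal C(I_1, I_2, I_3)$. Then $X_{\mathcal C}$ has
	gonality two for a triangle and four for a matching.
\end{lemma}
\begin{proof}
	The field $\C(x, \sqrt{f_{I_1}}, \sqrt{f_{I_2}})$ has index two in
	$\C(X_{\mathcal C})$. It has degree four over $\C(x)$ and is ramified, with
	index two, exactly above $I_1 \cup I_2$. Its genus $q$ therefore satisfies
	$$2q - 2 = -8 + 2\,|I_1 \cup I_2|.$$
	For a triangle, $q = 0$ and $X_{\mathcal C}$ is hyperelliptic. For a matching,
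	$q = 1$ and Corollary~\ref{cor:gon4} applies.
\end{proof}

\begin{remark}
	The two kinds of curves are not new. They are the unramified Klein covers of
	the genus two curve $y^2 = f_B(x)$ attached to non-isotropic and to isotropic
	planes for the Weil pairing. For the hyperellipticity of the first kind, see
	Bor\'owka--Ortega~\cite{BO}. The two subgroups are also a classical pair of
	inequivalent binary codes with the same weight enumerator, which gives
	isospectral flat tori of dimension six~\cite{Conway}.
\end{remark}

Now let $\Gamma$ be a finite group of conformal or anticonformal automorphisms
of $\PP^1$ which preserves $B$. The group $H_1(\PP^1 \setminus B, \F_2)$ has
order $32$, so $Z$ is the maximal abelian cover of exponent two unramified
outside $B$. It corresponds to a characteristic subgroup of
$\pi_1(\PP^1 \setminus B)$, and hence each element of $\Gamma$ lifts to $Z$. The
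lifts form a finite group $G$ of conformal or anticonformal maps, in which $A$
is normal.

\begin{proposition}\label{prop:five}
	Let $(I_1, I_2, I_3)$ be a triangle. Suppose that there are
	$\gamma_1, \gamma_2, \gamma_3 \in \Gamma$ such that
	$(\gamma_1 I_1, \gamma_2 I_2, \gamma_3 I_3)$ is a matching, and put
	$$\mathcal C_1 = \mathcal C(I_1, I_2, I_3), \qquad
	\mathcal C_2 = \mathcal C(\gamma_1 I_1, \gamma_2 I_2, \gamma_3 I_3).$$
	Then the annihilators $H_1$, $H_2$ of $\mathcal C_1$, $\mathcal C_2$ are
	almost conjugate in $G$. The surfaces $X_{\mathcal C_1}$ and
	$X_{\mathcal C_2}$ are isospectral and have gonalities two and four.
\end{proposition}
\begin{proof}
	A lift of $\gamma \in \Gamma$ sends points above $\beta$ to points above
	$\gamma\beta$, so it conjugates $\tau_\beta$ to $\tau_{\gamma\beta}$.
	By~\eqref{eqn:inertia}, it conjugates $\chi_I$ to $\chi_{\gamma I}$. Consider
	the bijection $\mathcal C_1 \to \mathcal C_2$ which fixes $\emptyset$ and $B$
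	and applies $\gamma_j$ to $I_j$ and to $B \setminus I_j$. It satisfies the
	hypothesis of Lemma~\ref{lemma:characters}. The remaining assertions follow
	from Theorem~\ref{thm:Sunada} and Lemma~\ref{lemma:gon5}.
\end{proof}

\subsection{Genus five}

\begin{corollary}\label{cor:family}
	Let $0 < a < b$ be real numbers and let $B = \{\pm a, \pm b, \pm i\}$. The
	surfaces $X_1$ and $X_2$ attached to
	$$\mathcal C(\{a, b\}, \{b, i\}, \{a, i\}) \quad \text{and} \quad
	\mathcal C(\{-a, -b\}, \{b, -i\}, \{a, i\})$$
	are isospectral, $X_1$ is hyperelliptic, and $\gon(X_2) = 4$.
\end{corollary}
\begin{proof}
	Apply Proposition~\ref{prop:five} to the group $\Gamma$ of the four maps
	$x \mapsto \pm x$, $x \mapsto \pm \overline x$, with $\gamma_1(x) = -x$,
	$\gamma_2(x) = \overline x$, and $\gamma_3(x) = x$.
\end{proof}

\begin{remark}
	A given surface occurs as $X_1$ for only finitely many $(a,b)$. Indeed, its
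	automorphism group is finite, so it gives rise to finitely many ordered branch
	sets up to M\"obius transformations. A M\"obius transformation taking
	$(a, -a, b, -b, i, -i)$ to another tuple of this form commutes with
	$x \mapsto -x$ and fixes $i$. It is therefore $x \mapsto x$ or
	$x \mapsto -1/x$.
\end{remark}

When $B$ has more symmetry, conformal maps suffice.

\begin{example}[Covers of the Bolza surface]\label{ex:Bolza}
	Let $B = \{0, \infty, 1 \pm i, -1 \pm i\}$, the branch set of the Bolza curve
	$y^2 = x(x^4+4)$. After rescaling $x$, these points are the vertices of a
	regular octahedron. Its rotation group $\Gamma$ is transitive on the twelve
	edges. The triangle on $\{\infty, -1+i, -1-i\}$ consists of edges, and so does
	the matching
	$$\{-1+i, -1-i\}, \quad \{0, 1+i\}, \quad \{\infty, 1-i\}.$$
	Hence Proposition~\ref{prop:five} applies, and the two Jacobians are isogenous
	by Theorem~\ref{thm:Sunada}~(2).

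	The matching gives the field~\eqref{eqn:X2}. For the triangle, substitute
	$x = (u^4 - 2u^2 - 1)/(2u^2)$. Then $2(x + 1 \pm i) = (u \pm i/u)^2$, so
	$\C(u)$ is the genus zero field in the proof of Lemma~\ref{lemma:gon5}. It
	remains to adjoin a square root of $x(x^2 - 2x + 2)$. Since
	$$x^2 - 2x + 2 = \frac{u^8 - 8u^6 + 18u^4 + 8u^2 + 1}{4u^4},$$
	we obtain the curve~\eqref{eqn:X1}.
\end{example}

\subsection{Genus seven}

Let $A_4$ act on $\PP^1$ as the rotation group of a tetrahedron. Let
$t \colon \PP^1 \to \PP^1$ be the quotient map, normalized to have ramification
indices $3, 2, 3$ above $0, 1, \infty$. Let $T$ be the normalization of the curve
$$t(u) + t(v) = 1$$
in $\PP^1 \times \PP^1$, and put $z = t(u) = 1 - t(v)$.

The fields $\C(u)$ and $\C(v)$ are $A_4$-extensions of $\C(z)$. Their cubic
subextensions are distinct, since they are branched at $\{0, \infty\}$ and
$\{1, \infty\}$, respectively. Every non-trivial quotient of $A_4$ surjects onto
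$\Z/3$, so the two extensions are linearly disjoint. Thus $T$ is connected, and
it is Galois over the $z$-line with group $A_4 \times A_4$. The stabilizers
above $0$, $1$, $\infty$ are generated by elements whose components have orders
\begin{equation}\label{eqn:orders}
	(3,2), \quad (2,3), \quad (3,3).
\end{equation}
Hence $2g(T) - 2 = 144\left(-2 + \frac56 + \frac56 + \frac23\right) = 48$.

Let $K \subseteq A_4$ be the Klein four-group. Let $\phi_1$ be the identity of
$K$ and let $\phi_2$ be an automorphism of $K$ of order two. Define
$$K_j = \{(\alpha, \phi_j(\alpha)) \ | \ \alpha \in K\}
\subseteq A_4 \times A_4.$$

\begin{proposition}\label{prop:seven}
	The quotients $T/K_1$ and $T/K_2$ are isospectral surfaces of genus seven with
	isogenous Jacobians. Their gonalities are two and four.
\end{proposition}
\begin{proof}
	Both components of a non-trivial element of $K_j$ have order two. All such
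	elements are conjugate in $A_4 \times A_4$, and by~\eqref{eqn:orders} none of
	them has a fixed point. The first assertion now follows from
	Theorem~\ref{thm:Sunada} and the Riemann--Hurwitz formula.

	The involution $\sigma(u,v) = (v,u)$ of $T$ normalizes $K_j$, because
	$\phi_j^2 = 1$. It sends $z$ to $1-z$, so its fixed points lie above $z = 1/2$
	or $z = \infty$. Above $1/2$, it fixes the twelve points $(u,u)$ with
	$t(u) = 1/2$. Above $\infty$, there are four points $(u,u)$ on the singular
	model. Near each of them, choose a local coordinate $\xi$ with $1/t = \xi^3$,
	and let $\xi_1$, $\xi_2$ be its copies on the two factors. The curve becomes
	$$\xi_1^3 + \xi_2^3 = \xi_1^3\xi_2^3.$$
	Interchanging $\xi_1$ and $\xi_2$ preserves exactly one of the three branches.
	Thus $\sigma$ has $12 + 4 = 16$ fixed points on $T$.

	The coset $K_j\sigma$ consists of the maps
	$(u,v) \mapsto (\alpha v, \phi_j(\alpha) u)$ for $\alpha \in K$. If
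	$\phi_j(\alpha) = \alpha$, this map is the conjugate of $\sigma$ by
	$(\alpha, 1)$, and it has $16$ fixed points. Otherwise, its square is a
	non-trivial element of $K_j$, and it has none. Let $q_j$ be the genus of
	$T/\langle K_j, \sigma\rangle$. Then
	$$48 = 8(2q_j - 2) + 16 \cdot \#\{\alpha \in K \ | \ \phi_j(\alpha) = \alpha\}.$$
	This gives $q_1 = 0$ and $q_2 = 2$. Hence $T/K_1$ is hyperelliptic, and
	$\gon(T/K_2) = 4$ by Corollary~\ref{cor:gon4}.
\end{proof}

\subsection{Cyclic covers}

We return to the notation of Section~\ref{subsec:six}, with $B$, $\Gamma$,
$X_1$, $X_2$ as in Corollary~\ref{cor:family} and its proof. Fix $k \geq 2$,
$n \geq 1$, and real numbers $b < c_1 < \cdots < c_{kn}$. Let $Y$ be the smooth
projective model of
$$w^k = \prod_{l=1}^{kn} (x^2 - c_l^2).$$
The map $Y \to \PP^1$ is totally ramified above the points $\pm c_l$ and
unramified elsewhere. The cover $Z \to \PP^1$ is unramified above these points.
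Hence the fiber products
$$Z' = Z \times_{\PP^1} Y, \qquad X_j' = X_j \times_{\PP^1} Y$$
are smooth and connected.

\begin{proposition}\label{prop:cyclic}
	The surfaces $X_1'$ and $X_2'$ are isospectral and have genus
	$1 + 4k + 8k(k-1)n$. Their gonalities are $2k$ and $4k$.
\end{proposition}
\begin{proof}
	The group $\Gamma$ acts on $Y$ by $(x,w) \mapsto (\pm x, w)$ and
	$(x,w) \mapsto (\pm \overline x, \overline w)$. Thus $G$ acts diagonally on
	$Z'$, by conformal or anticonformal maps. The almost conjugate subgroups $H_j$
	act freely, with quotients $X_j'$. These are isospectral by
	Theorem~\ref{thm:Sunada}.

	The cover $X_j' \to X_j$ has degree $k$. It is totally ramified at $16kn$
	points and unramified elsewhere. An intermediate field of degree $e$ over
	$\C(X_j)$ therefore has genus
	\begin{equation}\label{eqn:genus_e}
		1 + 4e + 8kn(e-1).
	\end{equation}
	The case $e = k$ gives the genus of $X_j'$.

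	Let $f$ be a non-constant function of least degree on $X_j'$, so that
	$\deg f \leq k\gon(X_j) \leq 4k$. Let $e$ be the degree of
	$L = \C(X_j)(f)$ over $\C(X_j)$. Then $[L : \C(f)] \leq 4e$, and
	Theorem~\ref{thm:CS} together with~\eqref{eqn:genus_e} gives
	$$1 + 4e + 8kn(e-1) \leq 5e + (e-1)(4e-1).$$
	This simplifies to $8kn(e-1) \leq 4e(e-1)$. Since $e \leq k$, we must have
	$e = 1$. Hence $f \in \C(X_j)$ and $\gon(X_j') = k\gon(X_j)$.
\end{proof}

\section{Extension of rational functions}\label{sec:ext}

For Theorem~\ref{thmC}, we need to know that a function of small degree on a
complete intersection curve comes from projective space. Extension results of
this kind go back to Serrano~\cite{Serrano} and Paoletti~\cite{Paoletti}. We use
the vector bundle method of Reider~\cite{Reider} and
Lazarsfeld~\cite{Lazarsfeld}, which Hotchkiss--Lau--Ullery~\cite{HLU} also
applied to the gonality of complete intersections. We prove the version we need,
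which is equivariant and can be iterated.

Let $M$ be a smooth connected projective variety of dimension $n \geq 1$ over
$\C$, with hyperplane class $h$.

\begin{definition}
	The \emph{slope} of a divisor $D$ on $M$ is $\mu(D) = (D \cdot h^{n-1})/h^n$.
	The slope $\mu(F)$ of a non-zero rational function $F$ is that of its divisor
	of poles, or equivalently of its divisor of zeros.
\end{definition}

Slopes on a smooth subvariety are computed with the restriction of $h$. On a
curve, $\mu(F) = \deg F/\deg M$. On projective space, $\mu(F)$ is the degree of
the numerator of $F$ in lowest terms.

\begin{theorem}[{Bogomolov, \cite[Theorem 7.3.1]{HL}}]\label{thm:Bogomolov}
	Suppose $n \geq 2$. If a torsion-free sheaf $\mathcal F$ of rank two on $M$ is
	slope-semistable with respect to $h$, then
	$(4c_2(\mathcal F) - c_1(\mathcal F)^2) \cdot h^{n-2} \geq 0$.
\end{theorem}

\begin{proposition}\label{prop:extension}
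	Suppose $n \geq 2$. Let $M' \in |mh|$ be a smooth divisor, and let $f$ be a
	non-constant rational function on $M'$ with $\mu(f) < m/4$.
	\begin{enumerate}
		\item There is a unique rational function $F$ on $M$ with $\mu(F) < m/2$
		and $F|_{M'} = f$.
		\item It satisfies $\mu(F) \leq \mu(f) + 4\mu(f)^2/m$.
		\item An automorphism of $M$ which preserves $h$, $M'$, and $f$ also
		preserves $F$.
	\end{enumerate}
\end{proposition}
\begin{proof}
	The divisor $M'$ is ample, hence connected, and it has slope $m$. We will use
	repeatedly that an effective divisor of slope less than $m$ cannot contain it.

	Write $f = s_0/s_1$, where $s_0$, $s_1$ are sections of a line bundle
	$\mathcal A$ on $M'$ with no common zeros in codimension one. Let
	$\iota \colon M' \to M$ be the inclusion, and let $\mathcal F$ be the kernel of
	$$\O_M^{\oplus 2} \to \iota_*\mathcal A, \qquad
	(a_0, a_1) \mapsto a_0 s_1 - a_1 s_0.$$
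	The sheaf $\mathcal F$ is torsion-free of rank two. The map is surjective
	outside a subset of codimension at least three in $M$. Since
	$\operatorname{ch}(\iota_*\mathcal A)
	= mh + (\iota_* c_1(\mathcal A) - m^2h^2/2) + \cdots$, we obtain
	$$c_1(\mathcal F) = -mh, \qquad
	c_2(\mathcal F) \cdot h^{n-2}
	= \iota_* c_1(\mathcal A) \cdot h^{n-2} = m\,\mu(f)\,h^n.$$
	As $4\mu(f) < m$, Theorem~\ref{thm:Bogomolov} shows that $\mathcal F$ is not
	slope-semistable. A saturated destabilizing subsheaf gives an exact sequence
	$$0 \to \O_M(-D) \otimes \mathcal I \to \mathcal F \to
	\O_M(D - mh) \otimes \mathcal I' \to 0.$$
	Here $\mathcal I$, $\mathcal I'$ are ideal sheaves of subschemes of codimension
	at least two, and $\kappa = \mu(D) < m/2$.

	The two subschemes contribute non-negatively to
	$c_2(\mathcal F) \cdot h^{n-2}$. The Hodge index theorem gives
	$D^2 \cdot h^{n-2} \leq \kappa^2 h^n$. Therefore
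	\begin{equation}\label{eqn:kappa}
		m\,\mu(f) \geq \frac{D \cdot (mh - D) \cdot h^{n-2}}{h^n}
		\geq \kappa(m - \kappa).
	\end{equation}

	The inclusion $\O_M(-D) \otimes \mathcal I \to \O_M^{\oplus 2}$ extends to
	$\O_M(-D)$. It is thus given by sections $F_0$, $F_1$ of $\O_M(D)$, not both
	zero, such that $F_0 s_1 = F_1 s_0$ at the generic point of $M'$. A non-zero
	section of $\O_M(D)$ does not vanish identically on $M'$, because
	$\kappa < m$. Since $s_0$ and $s_1$ are non-zero, neither $F_0$ nor $F_1$
	vanishes identically on $M'$. Hence $F = F_0/F_1$ restricts to $f$, and
	$\mu(F) \leq \kappa < m/2$.

	Since $0 \leq \kappa < m/2$, inequality~\eqref{eqn:kappa} gives
	$\kappa \leq 2\mu(f)$. Applying it once more,
	$$\mu(F) \leq \kappa \leq \mu(f) + \kappa^2/m \leq \mu(f) + 4\mu(f)^2/m.$$
	This proves existence and (2).

	If $F' \neq F$ were another extension of slope less than $m/2$, then $F - F'$
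	would have slope less than $m$ and would vanish along $M'$. This is
	impossible, so $F$ is unique. Part (3) follows from uniqueness.
\end{proof}

\section{Unbounded ratios of gonalities}\label{sec:ratio}

We now prove Theorem~\ref{thmC}. First we find almost conjugate groups of
projective transformations whose invariant rational functions have very
different least degrees. Then we cut out an invariant curve and use
Proposition~\ref{prop:extension} to show that the difference persists on it.

\subsection{Heisenberg groups}

Fix $N \geq 2$ and put $\zeta = e^{2\pi i/N}$. Let
$V = (\Z/N)^2 \oplus (\Z/N)^2$, with standard basis $e_1, \ldots, e_4$ and
alternating form
$$\langle (x,y), (x',y') \rangle = x \cdot y' - x' \cdot y.$$
Let $W$ be the space of functions $\varphi \colon (\Z/N)^2 \to \C$. For
$v = (x,y) \in V$, define the operator
$$(\rho(v)\varphi)(t) = \zeta^{y \cdot t}\varphi(t + x).$$
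Then $\rho(v)\rho(v')$ is a scalar multiple of $\rho(v+v')$, and
\begin{equation}\label{eqn:commutator}
	\rho(v)\rho(v') = \zeta^{\langle v, v'\rangle}\rho(v')\rho(v).
\end{equation}
For $v \neq 0$, the operator $\rho(v)$ has trace zero. It follows that the $N^4$
operators $\rho(v)$ are a basis of $\End(W)$, and that $\rho$ embeds $V$ in
$\PGL(W)$. From now on, $G$ denotes the normalizer of $V$ in $\PGL(W)$. The
following fact about this group is standard.

\begin{lemma}\label{lemma:Clifford}
	The group $G$ is finite, and any two elements of $V$ of the same order are
	conjugate in $G$.
\end{lemma}
\begin{proof}
	Consider the algebra with generators $U_1, \ldots, U_4$ and relations
	$$U_j^N = 1, \qquad U_jU_l = \zeta^{\langle e_j, e_l\rangle}U_lU_j.$$
	It has dimension at most $N^4$, and it surjects onto $\End(W)$ by
	$U_j \mapsto \rho(e_j)$. This is therefore a presentation of $\End(W)$.

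	An element of $G$ is determined by its conjugation action on the $\rho(e_j)$.
	It sends each of them to a multiple of some $\rho(v)$ whose $N$th power is
	$1$. There are finitely many such operators, so $G$ is finite.

	Let $s \in \Sp_4(\Z)$. Suitable scalar multiples of the $\rho(se_j)$ satisfy
	the above relations, so they define an automorphism of the simple algebra
	$\End(W)$. By the Skolem--Noether theorem, it comes from an element of
	$\PGL(W)$. This element lies in $G$ and acts on $V$ as $s$. Finally, an element
	of $V$ of order $q$ is $N/q$ times the image of a primitive vector of $\Z^4$,
	and $\Sp_4(\Z)$ is transitive on primitive vectors.
\end{proof}

For each positive divisor $d$ of $N$, let $H_d \subseteq V$ be the subgroup
generated by
$$e_1 \quad \text{and} \quad v_d = e_2 + (N/d)\,e_3.$$
Each $H_d$ is isomorphic to $(\Z/N)^2$. Isomorphisms preserve the orders of
elements, so by Lemma~\ref{lemma:Clifford} the groups $H_d$ are mutually almost
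conjugate in $G$. On the other hand, $\langle e_1, v_d\rangle = N/d$.
By~\eqref{eqn:commutator}, the commutator of $\rho(e_1)$ and $\rho(v_d)$ is a
primitive $d$th root of unity.

Put $r = 2N^2 - 1$, and let $\PP^r$ be the projective space whose space of
linear forms is $W \oplus W$. The group $G$ acts on it diagonally.

\begin{lemma}\label{lemma:invariants}
	The least slope of a non-constant $H_d$-invariant rational function on
	$\PP^r$ is $d$.
\end{lemma}
\begin{proof}
	Let $F$ be such a function, of slope $k \geq 1$. Its divisor of zeros is
	$H_d$-stable. The numerator of $F$ is therefore a common eigenvector of
	$\rho(e_1)$ and $\rho(v_d)$ in $\Sym^k(W \oplus W)$. Their commutator fixes
	this vector, and it acts on the whole space by $\zeta^{kN/d}$. Hence $d$
	divides $k$.

	Conversely, the two operators commute on $\Sym^d W$, so they have a common
	eigenvector there. Let $\Phi'$ and $\Phi''$ be its copies on the two summands
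	of $W \oplus W$. Then $\Phi'/\Phi''$ is invariant and has slope $d$.
\end{proof}

\subsection{Invariant complete intersections}

We obtain curves with a free action by the Godeaux--Serre
construction~\cite{Serre}.

\begin{lemma}\label{lemma:flag}
	For infinitely many integers $m$, there is a chain of smooth connected
	$G$-stable subvarieties
	$$C = M_1 \subseteq M_2 \subseteq \cdots \subseteq M_r = \PP^r$$
	such that $M_j$ is the divisor cut out on $M_{j+1}$ by a form of degree $m$,
	and $G$ acts freely on the curve $C$.
\end{lemma}
\begin{proof}
	A non-trivial element of $G$ is represented by a non-scalar operator on $W$.
	Its eigenspaces in the dual of $W \oplus W$ have codimension at least two.
	Hence the set $\Sigma \subseteq \PP^r$ of points with non-trivial stabilizer
	has dimension at most $r - 2$.

	A very ample line bundle on the projective variety $\PP^r/G$ pulls back to
	$\O(\ell)$ for some $\ell \geq 1$. For every multiple $m$ of $\ell$, we thus
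	get a base-point-free linear system of $G$-stable hypersurfaces of degree $m$.
	Intersect $r - 1$ general members in succession. By Bertini's theorem, each
	intersection is smooth of the expected dimension, and the last one misses
	$\Sigma$. Complete intersections of positive dimension are connected.
\end{proof}

\begin{theorem}\label{thm:ratio}
	Let $C$ be as in Lemma~\ref{lemma:flag}, with $m$ so large that
	$\eta = 4r(N+1)^2/m < 1$. Then the quotients $X_d = C/H_d$, for $d$ dividing
	$N$, are mutually isospectral surfaces with isogenous Jacobians, and
	\begin{equation}\label{eqn:bounds}
		(d - \eta)\,\frac{m^{r-1}}{N^2} \leq \gon(X_d)
		\leq d\,\frac{m^{r-1}}{N^2}.
	\end{equation}
\end{theorem}
\begin{proof}
	The canonical bundle $\O_C(m(r-1) - r - 1)$ is ample. Hence $C$ and its
	unramified quotients have genus at least two, and the first assertion follows
	from Theorem~\ref{thm:Sunada}.

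	Rational functions on $X_d$ are the $H_d$-invariant rational functions on $C$.
	Since $\deg C = m^{r-1}$ and $|H_d| = N^2$, a function of slope $\mu$ on $C$
	has degree $\mu\, m^{r-1}/N^2$ on $X_d$. Let $f$ be a non-constant
	$H_d$-invariant function on $C$ of least slope. We must show that
	$d - \eta \leq \mu(f) \leq d$.

	The homogeneous ideal of $C$ is generated in degree $m > d$. The forms
	$\Phi'$ and $\Phi''$ from the proof of Lemma~\ref{lemma:invariants} therefore
	remain linearly independent on $C$. Their ratio is a non-constant invariant
	function of slope at most $d$, so $\mu(f) \leq d$.

	For the lower bound, we construct $H_d$-invariant extensions $F_j$ of $f$ to
	$M_j$ such that
	\begin{equation}\label{eqn:induction}
		\mu(F_j) \leq \mu(f) + (j-1)\eta/r.
	\end{equation}
	Start with $F_1 = f$, and suppose that $F_j$ is given for some $j < r$. Then
	$\mu(F_j) < N + 1 < m/4$. Proposition~\ref{prop:extension} provides an
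	$H_d$-invariant extension $F_{j+1}$ to $M_{j+1}$ with
	$$\mu(F_{j+1}) \leq \mu(F_j) + 4(N+1)^2/m = \mu(F_j) + \eta/r.$$
	This proves~\eqref{eqn:induction} for all $j$. The function $F_r$ on $\PP^r$
	is non-constant and $H_d$-invariant. By Lemma~\ref{lemma:invariants},
	$d \leq \mu(F_r) \leq \mu(f) + \eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
	Take $N = n!$. For $1 \leq d \leq n$, the bounds~\eqref{eqn:bounds} give
	$$d - \eta \leq \frac{\gon(X_d)}{\gon(X_1)} \leq \frac{d}{1 - \eta},$$
	and $\eta$ tends to zero as $m$ grows.
\end{proof}

\end{document}
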